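\documentclass[12pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\ep}{\epsilon}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\NHol}{\mathrm{NHol}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Norm}{\mathrm{Norm}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Quad}{\mathrm{Quad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\fH}{\mathfrak{H}}

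\begin{document}

\title[Multiple holomorph of almost all finite groups]{On the multiple holomorph of almost all\\ non-nilpotent or insolvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a finite group $G$, let $T(G)$ be the quotient of its multiple holomorph by its holomorph. Tsang asked whether $T(G)$ is a $2$-group for most solvable non-nilpotent groups, and for all insolvable groups. We show that the opposite holds in every class that contains $X\times P$ for one group $X$ and all $2$-groups $P$: for almost all members $G$ of order at most $x$, the group $T(G)$ contains $\GL_r(2)$ with $r\sim\frac23\log_2x$. The reason is a structure theorem, by which almost every member of such a class is a bilinear twist of the product of a bounded group and an elementary abelian $2$-group. For the non-nilpotent groups and for the insolvable groups, we determine their asymptotic number, their typical structure, and the typical isomorphism type of $T(G)$. In particular, almost every insolvable group has perfect residual $\SL_2(5)$.
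\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All groups in this paper are finite. A group $G$ embeds in the group $\Perm(G)$ of permutations of its elements in two natural ways, by
\[ \lambda(g)=(y\mapsto gy)\quad\mbox{and}\quad\rho(g)=(y\mapsto yg^{-1}).\]
Its \emph{holomorph} and its \emph{multiple holomorph} are the successive normalizers
\begin{align*}
\Hol(G)&=\Norm_{\Perm(G)}(\lambda(G))=\lambda(G)\rtimes\Aut(G),\\
\NHol(G)&=\Norm_{\Perm(G)}(\Hol(G)).
\end{align*}
By a theorem of G. A. Miller \cite{Miller}, the quotient
\[ T(G)=\NHol(G)/\Hol(G)\]
permutes freely and transitively those regular subgroups of $\Perm(G)$ that are isomorphic to $G$ and have the same holomorph as $G$.

The early calculations gave only elementary abelian $2$-groups. They cover the abelian groups \cite{Miller}, the dihedral and dicyclic groups \cite{Kohl}, the centerless perfect groups \cite{CDV}, and the groups of squarefree order \cite{Tsang}. Other behavior has since been found in special families.
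\begin{itemize}
\item Power maps give elements of odd order in $T(G)$ for certain $p$-groups of class less than $p$; see \cite{Caranti,Tsang}.
\item Elements of odd order also occur for certain semidirect products; see \cite{Tsang2}.
\item Every group embeds in $T(G)$ for a suitably constructed $p$-group $G$ of class two, with $p$ odd; see \cite{CT}.
\end{itemize}
These results do not say which behavior is the rule. C. Tsang \cite[Section 1]{Tsang} found that $T(G)$ is a $2$-group for all but five of the non-nilpotent groups of order at most $95$. She asked whether it is a $2$-group for most solvable non-nilpotent groups, and for all insolvable groups.

We count groups up to isomorphism. A property holds for \emph{almost all} groups in a class if, among the members of order at most $x$, the proportion having it tends to $1$ as $x\to\infty$. Logarithms are to base $2$, the number of groups of order $n$ is $f(n)$, and we always write
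\[ m=\log x,\qquad M_C(x)=2^{\frac{2}{27}m^3-Cm^2}.\]
Call a class \emph{large} if, for some $C$ and all large $x$, it has at least $M_C(x)$ members of order at most $x$. G. Higman \cite{Higman} proved that
\begin{equation}\label{Higman}
\log f(2^n)\geq\psi(n),\quad\mbox{where }\psi(n)=\tfrac{2}{27}n^3-\tfrac49n^2.
\end{equation}
By the Krull--Schmidt theorem, a class is therefore large as soon as it contains $X\times P$ for one group $X$ and all $2$-groups $P$. Examples are the solvable non-nilpotent groups, the insolvable groups, the groups of a given derived length or nilpotency class at least $2$, and the groups with a given subgroup, quotient, or composition factor. We require no closure property of a large class.

In Sections~\ref{sec2} and~\ref{sec3}, we prove that in \emph{every} large class, almost all groups $G$ have the following two properties.
\begin{itemize}
\item $G$ is obtained from $E\times\bF_2^r\times\bF_2^s$, where $E$ has bounded order, by multiplying the group law by a bilinear map. Here $r\sim2m/3$ and $s\sim m/3$.
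\item $T(G)$ contains $\GL_r(2)\times\GL_s(2)$. In particular, it is insolvable, and it contains any group fixed in advance.
\end{itemize}
So $T(G)$ is almost never a $2$-group in either of Tsang's two classes. In Section~\ref{sec4}, we determine $T(G)$ exactly for almost all of their members. To do so, we first have to find out what these members are.
\begin{itemize}
\item Almost every non-nilpotent group is $C_3\rtimes P$ or $C_5\rtimes P$, where $P$ is a $2$-group of class two.
\item Almost every insolvable group is an extension of $\SL_2(5)$ by a $2$-group of class two, and has $S_5$ as a quotient. The number of insolvable groups of order at most $x$ is asymptotic to
\[ 2^nf(2^n),\quad\mbox{where }n=\lfloor\log(x/60)\rfloor.\]
\end{itemize}
The second statement confirms and sharpens a suggestion made on computational grounds in \cite{flags}, that almost all insolvable groups might have perfect residual $A_5$ or $\SL_2(5)$. The full statements are Theorems~\ref{thm tail},~\ref{thm large}, and~\ref{thm exact}.

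The closest earlier work is that of N. Su and B. Xia \cite{SX} and of Y. Li and Y. Qiao \cite{LQ}. They proved that almost all groups are $2$-groups with central elementary abelian Frattini subgroup, the exceptions having proportion $O(2^{-cm^2})$ for some $c>0$. Both of Tsang's classes lie entirely among these exceptions. We therefore need a description of all but a proportion $2^{-Cm^2}$ of the groups, for \emph{every} $C$. We do not use the results of \cite{SX,LQ}, but like them we build on the method of C. C. Sims \cite{Sims,BNV} and on a theorem of L. Pyber \cite{Pyber}. The use of bilinear maps to study $T(G)$ is due to A. Caranti \cite{Caranti}, and was developed in \cite{CT}.

\section{Groups with many non-central squares}\label{sec2}

For a group $G$, write $G^2$ for the subgroup generated by the squares, which contains $G'$. Put
\[ W(G)=\{z\in G^2\cap Z(G):z^2=1\}\quad\mbox{and}\quad\kappa(G)=|G^2:W(G)|.\]
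Thus $\kappa(G)=1$ exactly when $G$ is a $2$-group with central elementary abelian Frattini subgroup. The aim of this section is the following estimate.

\begin{thm}\label{thm tail}
For every $C>0$ there exists $k$ such that, for all large $x$, at most $M_C(x)$ groups $G$ of order at most $x$ have $\kappa(G)>k$.
\end{thm}

\subsection{Preliminaries}
We use four published results.
\begin{enumerate}[(F1)]
\item For any prime $p$, we have $f(p^a)\leq p^{a^3/6}$; see \cite{Higman}.
\item There are at most $2^{O(\log^2n)}$ groups of order $n$ whose Sylow subgroups have prescribed isomorphism types; see \cite{Pyber}.
\item The index $|G:Z_2(G)|$ is bounded in terms of $|G'Z(G):Z(G)|$; see \cite{Isaacs}.
\item If $G$ is nilpotent and $H\leq G$ satisfies $H'\gamma_3(G)=G'$, then $\gamma_i(H)=\gamma_i(G)$ for all $i\geq2$; see \cite[Proposition 3.8]{BNV}.
\end{enumerate}
For counting purposes, a more convenient invariant than $\kappa(G)$ is
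\[ \mu(G)=|G^2:G'\cap Z(G)|.\]

\begin{lem}\label{lem S}
If $\kappa(G)\leq k$ or $\mu(G)\leq k$, then $G$ has a subgroup $S$, of index bounded in terms of $k$, with $[S,G]\leq W(G)$ and $[S,G^2]=1$. Moreover, $\kappa(G)$ is bounded in terms of $\mu(G)$.
\end{lem}
\begin{proof}
Put $Z=Z(G)$. Either hypothesis gives $|G^2Z:Z|\leq k$, so $Z_2(G)$ has bounded index by (F3). Let $S/Z$ be the kernel of squaring on the abelian group $Z_2(G)/Z$. It has index at most $k$ in that group. For $c\in S$ and $g\in G$, the commutator $[c,g]$ is central and $[c,g]^2=[c^2,g]=1$. Hence $g\mapsto[c,g]$ is a homomorphism into $W(G)$, and so it kills $G^2$.

In particular, the center of $G/W(G)$ has bounded index, and its derived subgroup has bounded order by Schur's theorem. As $|G^2:G'|\leq\mu(G)$, the last claim follows.
\end{proof}

Let $X$ be a $2$-group with a central subgroup $M$. A class $\xi\in H^2(X,\bF_2)$ defines a central extension $Y$ of $X$, and taking commutators in $Y$ gives a bilinear form
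\[ \chi_\xi:M/M^2\times X/X^2\longrightarrow\bF_2,\]
which is linear in $\xi$. If $\chi_\xi=0$, then the preimage of $M$ is central in $Y$, and $\xi|_M$ lies in $\Ext(M,\bF_2)$. If also $\xi|_M=0$, then $M$ lifts to a central subgroup of $Y$. Thus
\begin{equation}\label{inflate}
\chi_\xi=0\mbox{ and }\xi|_M=0\quad\Longrightarrow\quad\xi\mbox{ is inflated from }X/M.
\end{equation}
An abelian $2$-group of rank $h$ has $\dim H^2=h(h+1)/2$. Applying (\ref{inflate}) along the lower central series, we get
\begin{equation}\label{H2 easy}
\dim H^2(X,\bF_2)\leq\tfrac12h(h+1)+(h+1)\log|X'|
\end{equation}
whenever $X$ is generated by $h$ elements.

\subsection{Counting $2$-groups}
In this subsection, $G$ has order $2^n$, and
\[ V=G/G^2,\quad L=G'/(G')^2\gamma_3(G),\quad d=\dim V,\quad r=\dim L,\quad w=n-d.\]
Commutation induces an alternating map $V\times V\to L$. For $U\leq V$, let $[U,U]$ be the span of the image of $U\times U$. The next lemma is due to Sims (see \cite[Corollary 5.3]{BNV}). The one after it is a stability form of his upper bound for $f(2^n)$; compare \cite[Section 3]{SX}.

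\begin{lem}\label{lem Sims}
If $\overline L$ is a quotient of $L$, then $[U,U]$ maps onto $\overline L$ for some $U\leq V$ with $\dim U\leq\dim\overline L+1$.
\end{lem}
\begin{proof}
Take $U$ minimal such that $[U,U]$ maps onto $\overline L$. Each non-zero functional on $\overline L$ gives a non-zero alternating form on $U$. By minimality, every hyperplane of $U$ is totally isotropic for one of these forms. A non-zero alternating form over $\bF_2$ has at most three totally isotropic hyperplanes. Hence $|U|-1\leq3(|\overline L|-1)$.
\end{proof}

\begin{lem}\label{lem stable}
There exists $\delta>0$ such that, for large $n$, all but at most $2^{(\frac2{27}-\delta)n^3}$ groups of order $2^n$ have $d\geq3n/5$ and a subspace $U\leq V$ with $[U,U]=L$ and $\dim U\leq n/20$.
\end{lem}
\begin{proof}
Put $\nu=\lceil n^{2/3}\rceil$. Among the subspaces of $V$ of dimension at most $2\nu$, choose $U_0$ so that the codimension $e$ of $[U_0,U_0]$ in $L$ is least. By Lemma~\ref{lem Sims}, there is a chain $U_0\leq\cdots\leq U_l=U$ with $[U,U]=L$, in which each step adds at most $\nu+1$ to $\dim U_i$, and each step but the last adds at least $\nu$ to $\dim[U_i,U_i]$. Put $h=\dim U$ and $y=\min\{h,e\}$. Since $l\leq e/\nu+1$, we have
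\[ h=y+O(\nu),\quad y\leq d,\quad y\leq r\leq w,\quad \dim[U_i,U_i]\geq\dim U_i-O(\nu).\]
We count the groups with given $d,r,e,y$.

The quotient $G/(G')^2\gamma_3(G)$ is determined by the type of $G/G'$, by $d$ power relations, and by the map $V\times V\to L$. The first two allow $2^{O(n^2)}$ choices. For the third, divide a basis of $V$ into $O(n^{1/3})$ blocks of size at most $\nu$. The commutators within any two blocks lie in a subspace of $L$ of dimension $r-e$, which can be chosen in at most $2^{n^2}$ ways. So there are at most
\begin{equation}\label{first layer}
2^{\frac12d^2(r-y)+O(n^{8/3})}
\end{equation}
such quotients. From there we reach $G$ by central extensions with kernel $\bF_2$. We claim that each intermediate quotient $X$, with $|X'|=2^j$ say, satisfies
\begin{equation}\label{H2 Sims}
\dim H^2(X,\bF_2)\leq\tfrac12d^2+yj-\tfrac12y^2+O(n^{5/3}).
\end{equation}

For $c\geq2$, apply (\ref{inflate}) to $X_c=X/\gamma_{c+1}(X)$ and $M=\gamma_c(X_c)$. Let $Y$ be the extension given by $\xi\in H^2(X_c,\bF_2)$. Let $H\leq Y$ be the preimage of a subgroup of $X_c$ generated by lifts of a basis of $U$. By (F4), the subgroup $H$ contains $Y'$ and $\gamma_c(H)$ maps onto $M$. The three subgroup lemma gives
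\[ [Y,\gamma_c(H)]\leq[Y,\underbrace{H,\dots,H}_{c}]\leq[\gamma_c(Y),H].\]
So $\chi_\xi$ is determined by its restriction to $M/M^2\times U$, and the forms $\chi_\xi$ span a space of dimension at most $h\log|M|$.

For $c=2$ we can do better. Here $\chi_\xi$ is a form on $L\times V$. By the Jacobi identity in $Y$, if it vanishes on $L\times U_i$, then it vanishes on $[U_i,U_i]\times V$. With $U_{-1}=0$, the forms therefore span a space of dimension at most
\[ \sum_{i=0}^{l}\dim(U_i/U_{i-1})\,(r-\dim[U_{i-1},U_{i-1}])\leq hr-\tfrac12h^2+O(n\nu).\]
Summing over $c$ proves (\ref{H2 Sims}).

By (\ref{first layer}) and (\ref{H2 Sims}), the logarithm of the number of groups is, up to $O(n^{8/3})$, at most
\[ \tfrac12d^2(r-y)+\sum_{j=r}^{w-1}\left(\tfrac12d^2+yj-\tfrac12y^2\right)\leq\tfrac12(w-y)(d^2+yw).\]
Rescale so that $d+w=1$, and consider
\[ \Theta=(w-y)(d^2+yw)=d^2w-y(d-w)-y^2w\quad\mbox{for }0\leq y\leq\min\{d,w\}.\]
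\begin{itemize}
\item If $d\geq1/2$, then $\Theta\leq4/27$, with equality only at $(d,y)=(2/3,0)$.
\item If $1/4\leq d\leq1/2$, then $\Theta\leq(d^2+w^2)^2/(4w)$. This bound is convex in $w$, so it is at most $\max\{1/8,25/192\}<4/27$.
\item If $d\leq1/4$, then $\Theta$ increases with $y$, so $\Theta\leq d(1-2d)\leq1/8$.
\end{itemize}
The lemma follows by compactness.
\end{proof}

The case $k=0$ of the next proposition is Sims' conjecture for $p=2$, which was proved in \cite{SX,LQ}. Centralizers of subgroups $H$ with $H'=G'$ are also used in \cite{LQ}. What we need is a saving that grows with $k$.

\begin{prop}\label{prop 2groups}
Fix an integer $k\geq0$. For large $n$, the number of groups $G$ of order $2^n$ with $\mu(G)\geq2^k$ is at most
\[ 2^{\frac2{27}n^3-\frac1{40}kn^2+O(n^2)},\]
where the implied constant is absolute. In particular, $\log f(2^n)\leq\frac2{27}n^3+O(n^2)$.
\end{prop}
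\begin{proof}
We may assume that $d$ and $U$ are as in Lemma~\ref{lem stable}. Lift a basis of $U$ and extend it to a minimal generating set of $G$. The lifts generate a subgroup $H$ with $H'=G'$, by (F4). If $|G^2:C_{G'}(H)|<2^k$, then one of the remaining generators fails to centralize $C_{G'}(H)$, and we adjoin it to $H$. After at most $k$ steps, $H$ is generated by $h\leq n/10$ members of a minimal generating set of $G$, and
\[ |G'|=2^g,\quad |Z|=2^c,\quad w-c\geq k,\qquad\mbox{where }Z=H'\cap Z(H).\]

Fix $d,h,g,c$. By (\ref{H2 easy}), every quotient $X$ of $H/Z$ has
\[ \dim H^2(X,\bF_2)\leq\Delta,\quad\mbox{where }\Delta=\tfrac12h^2+h(g-c)+O(n).\]
There are $2^{O(n)}$ choices for the abelian groups $H/H'$ and $Z$. We pass from $H/H'$ to $H/Z$ by $g-c$ central extensions with kernel $\bF_2$, and $|H^2(H/Z,Z)|\leq2^{c\Delta}$. So there are at most $2^{g\Delta+O(n)}$ choices for $H$.

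The group $G/H$ is abelian of rank $d-h$. Lift a basis to $y_1,\dots,y_{d-h}\in G$. Then $G$ is determined by $H$ and the following data.
\begin{itemize}
\item The type of $G/H$ and a power relation for each $y_i$. These allow $2^{O(n^2)}$ choices.
\item The action of each $y_i$ on $H$. It is trivial modulo $H'$, so each allows at most $2^{gh}$ choices.
\item The elements $[y_i,y_j]\in H'$. Their action on $H$ is now known, so each allows at most $2^c$ choices.
\end{itemize}
Since $c\leq g\leq w$, the logarithm of the total is, up to $O(n^2)$, at most
\begin{align*}
&\tfrac12gh^2+gh(g-c)+gh(d-h)+\tfrac12c(d-h)^2\\
&\qquad\leq\tfrac12wd^2-(w-c)\left(\tfrac12(d-h)^2-hn\right)\leq\tfrac2{27}n^3-\tfrac1{40}kn^2.\qedhere
\end{align*}
\end{proof}

\subsection{Automorphisms of odd order}
We now count $2$-groups with an automorphism of odd order, treating its group of fixed points as given.

\begin{prop}\label{prop odd}
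Fix an odd number $u$. The number of groups $Q$ of order $2^n$ having an automorphism $\alpha$ with $\alpha^u=1$ and $|Q:C_Q(\alpha)|=2^t$ is at most
\[ 2^{\frac2{27}n^3-\frac1{108}tn^2+O(n^2)},\]
where the implied constant depends only on $u$.
\end{prop}
\begin{proof}
Let $A$ be cyclic of order $u$, and let it act on a $2$-group $X$ of order at most $2^n$. Choose an $A$-invariant central series of $X$ with irreducible factors $M_1,\dots,M_l$, where $M_l\leq Z(X)$. Let $a$ and $b$ be the total dimensions of the trivial and of the non-trivial factors. Since the action is coprime, fixed points pass to quotients, and $|C_X(A)|=2^a$. For an $\bF_2A$-module $M$, the $A$-equivariant central extensions of $X$ with kernel $M$ are classified by
\[ H^2(X\rtimes A,M)=(H^2(X,\bF_2)\otimes M)^A.\]

Consider the eigenvalues of a generator of $A$ on $\bigoplus M_i$, whose multiplicities are invariant under squaring. Write $b=b_1+b_2$, where $b_1$ counts the primitive cube roots of unity. Each of these two roots has multiplicity $b_1/2$, and every other eigenvalue different from $1$ has multiplicity at most $b_2/3$. So any $\zeta\neq1$ has multiplicity at most $b/2$. Moreover, the number of ordered pairs of eigenvalues, both different from $1$, with product $\zeta$ is at most
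\[ \tfrac14b_1^2+\tfrac23b_1b_2+\tfrac13b_2^2\leq\tfrac13b^2.\]
By (\ref{inflate}) and induction, the semisimple $A$-module $H^2(X,\bF_2)$ embeds in the dual of $\bigoplus_{i\leq j}(M_i\otimes M_j)\oplus\bigoplus_jM_j$. For a non-trivial irreducible module $M$, we deduce that
\begin{equation}\label{nontriv}
\dim H^2(X\rtimes A,M)\leq\left(\tfrac12ab+\tfrac16b^2+O(n)\right)\dim M.
\end{equation}

Let $R(X)$ be the kernel of the restriction $H^2(X,\bF_2)^A\to H^2(C_X(A),\bF_2)$. We claim that
\begin{equation}\label{triv}
\dim R(X)\leq\tfrac14b^2+O(n).
\end{equation}
Put $M=M_l$, and let $\xi\in R(X)$ give the equivariant extension $Y$. Then $C_Y(A)=\bF_2\times\widetilde C$, where $\widetilde C$ maps isomorphically onto $C_X(A)$.

Suppose that $M$ is trivial. For $z\in M$, the homomorphism $\chi_\xi(z,\cdot)$ is $A$-invariant and kills $C_X(A)$. It is zero because $X=C_X(A)[X,A]$. So the copy of $M$ in $\widetilde C$ is central in $Y$, and factoring it out shows that $\xi$ is inflated from $R(X/M)$.

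Suppose that $M$ is non-trivial. The $A$-invariant forms on $M\times X/X^2$ make up a space of dimension at most $\frac12b\dim M$. If $\chi_\xi=0$, then the preimage $\widetilde M$ of $M$ is central and equals $\bF_2\times[\widetilde M,A]$. Factoring out $[\widetilde M,A]$ again shows that $\xi$ is inflated from $R(X/M)$. Now (\ref{triv}) follows by induction on $l$.

To count the groups $Q$, take a series $Q=Q_0>\cdots>Q_l=1$ as above, and put $D=C_Q(A)$ and $D_i=D\cap Q_i$. There are at most $f(2^{n-t})2^{O(n^2)}$ choices for $D$, its series $(D_i)$, and the module types of the factors $Q_i/Q_{i+1}$. We then construct each $Q/Q_i$ in turn, together with its $A$-action and the isomorphism $D/D_i\to C_{Q/Q_i}(A)$. If the next factor is non-trivial, we use (\ref{nontriv}). If it is trivial, then the restriction of the extension class to $D/D_i$ is prescribed by $D/D_{i+1}$, and we use (\ref{triv}). In both cases the isomorphism lifts in at most $2^n$ ways.

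The main terms in (\ref{triv}) and (\ref{nontriv}) are the partial derivatives of $\frac14ab^2+\frac1{18}b^3$, and each step changes $(a,b)$ by a bounded amount. Now put $a=n-t$. By Proposition~\ref{prop 2groups}, the logarithm of the total is, up to $O(n^2)$, at most
\[ \tfrac2{27}a^3+\tfrac14at^2+\tfrac1{18}t^3=\tfrac2{27}n^3-\tfrac1{108}t\,(24a^2-3at+2t^2).\]
It remains to note that $24a^2-3at+2t^2\geq(a+t)^2=n^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm tail}}
Write $|G|=2^nu\leq x$ with $u$ odd. We discard three families, each of size at most $M_{C+1}(x)$.

First, put $\ell=\log u$. As $6\log^23>15$, there are at most $2^{\ell^3/15}$ choices for the Sylow subgroups of odd order, by (F1). By (F2) and Proposition~\ref{prop 2groups}, we get
\[ \log f(2^nu)\leq\tfrac2{27}(m-\ell)^3+\tfrac1{15}\ell^3+O(m^2)\leq\tfrac2{27}m^3-\tfrac1{135}\ell m^2+O(m^2).\]
So we may discard the groups with $u>u_0$, for a suitable constant $u_0$. We also discard those with $|G|<x^{2/3}$.

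Second, let $Q=O_2(G)$. Then $|G:Q|\leq u_0!$, so $\log|Q|\geq m/2$ for large $x$. Given $Q$, the group $G$ is determined by $G/Q$, by boundedly many automorphisms of $Q$, and by a factor set. These allow $2^{O(m^2)}$ choices. By Proposition~\ref{prop odd}, for a suitable constant $t_0$, we may discard the groups having an element $\alpha$ of odd order with $|Q:C_Q(\alpha)|>2^{t_0}$.

Third, let $P$ be a Sylow $2$-subgroup of $G$. By (F2) and Proposition~\ref{prop 2groups}, we may discard the groups for which $\mu(P)$ exceeds a suitable constant.

Let $G$ be one of the remaining groups. By the Schur--Zassenhaus theorem, the elements of odd order in any one coset of $Q$ are conjugate under $Q$. So $G$ has at most $u_0!\,2^{t_0}$ elements of odd order. They form a normal subset and have order at most $u_0$. By Dietzmann's lemma, the subgroup $K$ that they generate has bounded order. Now $G=KP$ and $G^2=KP^2$, while $W(P)\cap C_G(K)\leq W(G)$. Therefore
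\[ \kappa(G)\leq|K|\cdot|\Aut(K)|\cdot\kappa(P),\]
and this is bounded by Lemma~\ref{lem S}.\qed

\section{Groups in a large class}\label{sec3}

A \emph{frame} on a group $G$ is a pair of normal subgroups $W\leq N$ such that $W$ is central and both $W$ and $V=G/N$ have exponent at most $2$. We write $\bar g$ for the image of $g$ in $V$, and we use additive notation when $V$ and $W$ are viewed as vector spaces. The \emph{canonical frame} is $W(G)\leq G^2$. A framed group is \emph{rigid} if each of its automorphisms fixes every element of $W$ and every coset of $N$.

For a bilinear map $\beta:V\times V\to W$, the \emph{twist} $G^\beta$ is the set $G$ with the group law
\[ g\circ y=gy\,\beta(\bar g,\bar y).\]
It carries the same frame, and $(G^\beta)^{\beta'}=G^{\beta+\beta'}$. Given a group $E$ with frame $W_E\leq N_E$, put $V_E=E/N_E$, $V_0=\bF_2^r$, and $W_0=\bF_2^s$. Define the framed group
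\[ E_{r,s}=E\times V_0\times W_0,\quad\mbox{with }N=N_E\times W_0,\ W=W_E\times W_0,\ V=V_E\times V_0.\]
Our main result is as follows.

\begin{thm}\label{thm large}
For all $C,\ep>0$ there exists $B$ such that, for all large $x$, all but at most $M_C(x)$ groups $G$ of order at most $x$ are isomorphic to a rigid twist of some $E_{r,s}$ with
\[ |E|\leq B,\qquad|r-2m/3|\leq\ep m,\qquad|s-m/3|\leq\ep m.\]
For each such $G$, the group $T(G)$ has a subgroup isomorphic to
\[ \bF_2^{\,sr(r-1)/2}\rtimes(\GL_r(2)\times\GL_s(2)).\]
In particular, these conclusions hold for almost all groups in any large class.
\end{thm}

\subsection{Twists and holomorphs}
Let $G$ be framed. Let $\Aut_1(G)$ consist of the automorphisms that fix every element of $W$ and every coset of $N$, and put
\[ \Hol_1(G)=\lambda(G)\rtimes\Aut_1(G).\]
This contains $\rho(G)$, and it equals $\Hol(G)$ when $G$ is rigid. Write $\Alt(V,W)$ for the space of alternating bilinear maps $V\times V\to W$. Write $\Quad(V,W)$ for the space of maps $h:V\to W$ such that
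\[ \partial h(u,v)=h(u+v)+h(u)+h(v)\]
is bilinear. Then $\partial$ maps $\Quad(V,W)$ onto $\Alt(V,W)$ with kernel $\Hom(V,W)$. For $h\in\Quad(V,W)$, define $\pi_h\in\Perm(G)$ by $\pi_h(g)=g\,h(\bar g)$.

\begin{lem}\label{lem twist}
Let $\beta:V\times V\to W$ be bilinear.
\begin{enumerate}[(a)]
\item We have $\Hol_1(G^\beta)=\Hol_1(G)$.
\item The isomorphism type of $G^\beta$ depends only on the quadratic map $q(v)=\beta(v,v)$.
\item Suppose that $G^\beta$ is rigid. Let $\Gamma$ be a group of frame-preserving automorphisms of $G$ that acts faithfully on $V\oplus W$. Then $\Gamma$ and the $\pi_h$ lie in $\NHol(G^\beta)$, and they generate a copy of $\Alt(V,W)\rtimes\Gamma$ in $T(G^\beta)$.
\end{enumerate}
\end{lem}
\begin{proof}
The definitions give $\Aut_1(G^\beta)=\Aut_1(G)$, and this group contains $\pi_h$ exactly when $h$ is linear. Left translation by $g$ in $G^\beta$ is $\lambda(g)\pi_h$ with $h=\beta(\bar g,\cdot)$. This proves (a).

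For any quadratic $h$, the map $\pi_h$ is a frame-preserving isomorphism $G^\beta\to G^{\beta+\partial h}$. This proves (b), and with (a) it shows that $\pi_h$ normalizes $\Hol_1(G)$.

Thus $\Quad(V,W)\rtimes\Gamma$ normalizes $\Hol_1(G)$, which is $\Hol(G^\beta)$ in case (c). As this semidirect product fixes the identity, it meets $\Hol_1(G)$ inside $\Aut_1(G)$, and hence in $\Hom(V,W)$. This proves (c).
\end{proof}

\begin{lem}\label{lem untwist}
Let $G$ be framed with $|N:W|\leq k$. Suppose that $G$ has a subgroup $S$ of index at most $k$ with $[S,G]\leq W$ and $[S,N]=1$. Then $G$ is isomorphic, as a framed group, to a twist of some $E_{r,s}$ with $|E|$ bounded in terms of $k$.
\end{lem}
\begin{proof}
We may assume that $W\leq S$. Squaring is a homomorphism $S/W\to N/W$. Passing to its kernel, we may assume that $S^2\leq W$. Choose $c_1,\dots,c_r\in S$ that give a basis of the image of $S$ in $V$, and let $V_1$ be a complement to that image. Each $g\mapsto[c_i,g]$ induces a linear map $V\to W$. So we may define $\beta$ by
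\[ \beta(\bar c_i,\bar c_i)=c_i^2,\qquad\beta(\bar c_i,\bar c_j)=[c_i,c_j]\ \ (i<j),\qquad\beta(\bar c_i,\bar g)=[c_i,g]\ \ (\bar g\in V_1),\]
together with $\beta(\bar c_i,\bar c_j)=0$ for $i>j$ and $\beta(V_1,V)=0$. In $G^\beta$, the $c_i$ are central involutions. Hence $G^\beta=E_1\times\bF_2^r$, where $E_1$ is the preimage of $V_1$.

Let $E$ be generated by a transversal for $W$ in $E_1$. The index $|E_1:W|$ is bounded, so the elementary abelian group $E\cap W$ has a bounded number of generators. Thus $|E|$ is bounded. If $W_0$ is a complement to $E\cap W$ in $W$, then $E_1=E\times W_0$ and $N=(N\cap E)\times W_0$. Finally, $G=(G^\beta)^\beta$.
\end{proof}

\subsection{Stabilizers of alternating maps}
Put $d=\dim V$ and $w=\dim W$. For $\gamma=(a,b)\in\GL(V)\times\GL(W)$, put
\[ \|\gamma\|=\rk(a-1)+\rk(b-1).\]
Estimates of the following kind underlie \cite{HM} and \cite[Section 3]{SX}.

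\begin{lem}\label{lem codim}
There exists $c>0$ such that, if $n=d+w$ is large and $d,w\geq n/4$, then the fixed space of any $\gamma$ in $\Alt(V,W)$ has codimension at least $c\|\gamma\|n^2$.
\end{lem}
\begin{proof}
The fixed space is $\Hom_{\bF_2[t]}(\wedge^2V,W)$, where $t$ acts as $\wedge^2a$ and as $b$. Consider an $\bF_2[t]$-module of dimension $e$ on which $t$ is invertible. Every irreducible factor of its characteristic polynomial other than $t-1$ has degree at least $2$. So the module can be generated by at most
\[ \max\{e-\rk(t-1),\,e/2\}\leq e-\tfrac12\rk(t-1)\]
elements. Applying this to $\wedge^2V$ and to the dual of $W$, we see that the codimension is at least
\[ \tfrac12\max\left\{w\cdot\rk(\wedge^2a-1),\ \tbinom d2\cdot\rk(b-1)\right\}.\]

Now decompose $V$ into cyclic modules under $a$. In a summand of dimension $e\geq2$ with generator $v$, take the $\lfloor e/2\rfloor$ vectors $v,a^2v,a^4v,\dots$. Together they span a subspace $J$ with $J\cap aJ=0$, whose dimension $j$ satisfies $\rk(a-1)/3\leq j\leq d/2$. Let $U\geq J$ be a complement to $aJ$. The image of $J\wedge U$ under $\wedge^2a$ lies in $aJ\wedge V$, which meets $\wedge^2U$ trivially. So $J\wedge U$ contains no non-zero fixed vector, and
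\[ \rk(\wedge^2a-1)\geq j(d-2j)+\tbinom j2\geq\tfrac14j(d-2).\]
The lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm large}}
The statement about $T(G)$ follows from Lemma~\ref{lem twist}(c) with $\Gamma=\GL(V_0)\times\GL(W_0)$. For the first statement, we may assume that $\ep<1/20$. Below, ``bounded'' means bounded independently of $x$.

By Theorem~\ref{thm tail} for $C+1$, and by Lemmas~\ref{lem S} and~\ref{lem untwist}, we may assume that $G$ with its canonical frame is $E_{r,s}^\beta$, where $E$ comes from a fixed finite list. Given $E,d,w$, there are $2^{wd(d+1)/2}$ choices for the map $q$ in Lemma~\ref{lem twist}(b), and $d+w\leq m$. On this region, $wd^2/2$ attains its maximum $\frac2{27}m^3$ only at $(2m/3,m/3)$. So we may assume that $d$ and $w$ are within $\ep m/2$ of these values.

If $q$ is uniformly random, then so is
\[ \omega=\partial q\in\Alt(V,W),\qquad\omega(u,v)=\beta(u,v)+\beta(v,u).\]
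There are at most $2^{\frac2{27}m^3+m^2}$ maps $q$, so we may ignore events of probability at most $2^{-(C+2)m^2}$.

The commutator of $g$ and $y$ in $G$ is $[g,y]\,\omega(\bar g,\bar y)$, where $[g,y]\in E$ is their commutator in $E_{r,s}$. An automorphism $\theta$ of $G$ preserves the canonical frame, so it induces some $\gamma=(a,b)\in\GL(V)\times\GL(W)$. Since $V_0$ is central in $E_{r,s}$ and $E\cap W=W_E$, we get
\begin{equation}\label{approx}
b\,\omega(u,v)-\omega(au,av)\in W_E\quad\mbox{for all }u\in V_0,\ v\in V.
\end{equation}
If $u,v\in V_0$ are fixed by $a$, then $\theta(u)\in uN$ and $\theta(v)\in vN$. All of $u,v,\theta(u),\theta(v)$ centralize $N$, so $\theta$ fixes the commutator of $u$ and $v$. That is,
\begin{equation}\label{exact}
(b-1)\,\omega(u,v)=0\quad\mbox{for all }u,v\in V_0\cap\ker(a-1).
\end{equation}

The alternating maps that send $V_0\times V$ into $W_E$ form a space of dimension $O(m^2)$. By Lemma~\ref{lem codim}, a given $\gamma$ therefore satisfies (\ref{approx}) with probability at most $2^{O(m^2)-c\|\gamma\|(d+w)^2}$. There are at most $2^{m^2}$ elements $\gamma$. So we may assume that $\|\gamma\|\leq R$ for every automorphism of $G$, where $R$ is a constant.

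Put $R'=2\lceil R+\log|E|\rceil$. Call $v\in V$ \emph{thin} if $\omega(v,\cdot)$ has rank at most $R'$. Call $\varphi\in W^*$ \emph{thin} if the form $\varphi\circ\omega$ has rank at most $R'$. By (\ref{approx}), the map $\omega((a-1)v,\cdot)$ sends $V_0\cap\ker(a-1)$ into $(b-1)W+W_E$. With (\ref{exact}), this shows that
\begin{equation}\label{thin}
(a-1)v\mbox{ and }\varphi\circ(b-1)\mbox{ are thin, for all }v\in V\mbox{ and }\varphi\in W^*.
\end{equation}

For linearly independent $v_1,\dots,v_j$, the restrictions of the $\omega(v_i,\cdot)$ to a complement of their span are independent and uniformly random. So are the forms $\varphi_i\circ\omega$, for linearly independent $\varphi_1,\dots,\varphi_j$. The probability that there exist $j$ linearly independent thin vectors, or $j$ linearly independent thin functionals, is thus at most
\[ 2^{j((R'+1)m-(d-j)w)}+2^{j((2R'+1)m-d(d-1)/2)}.\]
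Take $j$ to be a large constant. We may then assume that the span $V_1$ of the thin vectors has bounded dimension, and that the common kernel $W_1$ of the thin functionals has bounded codimension in $W$.

Let $N_1$ be the preimage of $V_1$ in $G$. Then $W_1\leq N_1$ is a new frame, the index $|N_1:W_1|$ is bounded, and $G$ is rigid for this frame by (\ref{thin}). The subspace
\[ V_2=\{u\in V_0:\omega(u,V_1)=0\mbox{ and }\omega(u,V)\leq W_1\}\]
has codimension at most $2jR'$ in $V_0$. So $S=V_2W$ is a subgroup of bounded index in $G$, with $[S,G]\leq W_1$ and $[S,N_1]=1$. Apply Lemma~\ref{lem untwist} to the new frame. It shows that $G$ is a rigid twist of some $\widetilde E_{r',s'}$, where $|\widetilde E|$, $d-r'$, and $w-s'$ are bounded.\qed

\section{Non-nilpotent groups and insolvable groups}\label{sec4}

Recall that $\Aut(\SL_2(5))\simeq S_5$. Let $\Sigma=\SL_2(5)\rtimes\langle\tau\rangle$, where $\tau$ has order $2$ and acts as a transposition. Write the dihedral groups of orders $6$ and $10$ as $D_6=C_3\rtimes\langle\tau\rangle$ and $D_{10}=C_5\rtimes\langle\tau\rangle$. Each specific group $E$ named in this section is framed by
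\[ N_E=K=O^2(E)\quad\mbox{and}\quad W_E=O_2(Z(K)).\]
A twist $E_{r,s}^\beta$ has \emph{type} $(d,w)=(\dim V,\dim W)$. We call it \emph{generic} if $w\geq2$ and $q(v)=\beta(v,v)$ has trivial stabilizer in $\GL(V)\times\GL(W)$. Put
\[ \mathcal A_{d,w}=\Alt(\bF_2^d,\bF_2^w),\qquad f_{d,w}=\frac{2^{wd(d+1)/2}}{|\GL_d(2)|\,|\GL_w(2)|},\]
and
\[ I(n)=\{(d,w):d+w=n\mbox{ and }1\leq2w-d\leq4\}.\]
The set $I(n)$ has one or two elements. We can now describe the typical groups exactly.

\begin{thm}\label{thm exact}
Among the groups $G$ of order at most $x$, the following hold as $x\to\infty$.
\begin{enumerate}[(a)]
\item Let $n=\lfloor\log x\rfloor$. The number of all groups is asymptotic to $f(2^n)$ and to $\sum_{I(n)}f_{d,w}$. Almost all are generic twists with $E=1$ and type in $I(n)$, and satisfy
\[ T(G)\simeq\mathcal A_{d,w}\rtimes(\GL_d(2)\times\GL_w(2)).\]
\item Let $n=\lfloor\log(x/3)\rfloor$. Put $\eta=1$ if $x<5\cdot2^n$, and $\eta=2$ otherwise. The number of non-nilpotent groups is asymptotic to $\eta\sum_{I(n)}2^df_{d,w}$. Almost all are generic twists with $E\in\{D_6,D_{10}\}$ and type in $I(n)$, so are solvable, and satisfy
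\[ T(G)\simeq C_2\times\bigl(\mathcal A_{d,w}\rtimes(\AGL_{d-1}(2)\times\GL_w(2))\bigr).\]
\item Let $n=\lfloor\log(x/60)\rfloor$. The number of insolvable groups is asymptotic to $2^nf(2^n)$. Almost all are generic twists with $E=\Sigma$ and type in $I(n)$, and satisfy
\[ T(G)\simeq C_2\times\bigl(\mathcal A_{d,w}\rtimes(\AGL_{d-1}(2)\times\AGL_{w-1}(2))\bigr).\]
\end{enumerate}
Here $\AGL_{d-1}(2)$ is the stabilizer of a hyperplane in $\GL_d(2)$, and $\AGL_{w-1}(2)$ is the stabilizer of a non-zero vector in $\GL_w(2)$.
\end{thm}

The count and the structure of $G$ in (a) are known; see \cite{SX,LQ}. We include them because the same proof gives them.

\subsection{Counting twists}

\begin{lem}\label{lem orbits}
Let $n=d+w\to\infty$ with $d,w\geq n/4$.
\begin{enumerate}[(a)]
\item A subgroup of index $i$ in $\GL(V)\times\GL(W)$ has $(1+o(1))\,i\,f_{d,w}$ orbits on $\Quad(V,W)$. All but $o(i\,f_{d,w})$ of them consist of maps with trivial stabilizer in $\GL(V)\times\GL(W)$.
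\item In each of the sums $\sum f_{d,w}$ and $\sum2^df_{d,w}$ over this range, the terms outside $I(n)$ contribute a proportion $o(1)$. On $I(n)$, we have $\log f_{d,w}=\psi(n)+O(n)$.
\end{enumerate}
\end{lem}
\begin{proof}
At most $2^{2jn}$ elements $\gamma$ have $\|\gamma\|=j$, and $\partial$ is equivariant. By Lemma~\ref{lem codim}, the average number of non-trivial elements that fix a quadratic map is at most $\sum_{j\geq1}2^{2jn-cjn^2}=o(1)$. So $\GL(V)\times\GL(W)$ has $(1+o(1))f_{d,w}$ regular orbits and $o(f_{d,w})$ others. Under the subgroup, each orbit splits into at most $i$ orbits, and a regular one into exactly $i$. This proves (a).

For (b), we have $\log f_{d,w}=e(d)+O(1)$, where $e(d)=\frac12wd(d+1)-d^2-w^2$ and $w=n-d$. With $\delta=2w-d$, a calculation gives
\[ e(d+1)-e(d)=\tfrac12(d+1)(\delta-4)+\delta-1.\]
Each step away from $I(n)$ thus lowers $e(d)$ by at least $n/8-2$. Substituting $d=2n/3+O(1)$ gives the last claim.
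\end{proof}

\begin{prop}\label{prop sharp}
Fix $k\geq1$ and put $n=\lfloor\log(x/k)\rfloor$. There are at most $2^{\psi(n)+O(n)}$ groups $G$ of order at most $x$ with $\kappa(G)\geq k$.
\end{prop}
\begin{proof}
By Theorem~\ref{thm tail}, we may assume that $\kappa(G)$ is bounded. By Lemmas~\ref{lem S} and~\ref{lem untwist}, the group $G$ with its canonical frame is then a twist of $E_{r,s}$ with $|E|$ bounded. Since $|G|=2^{d+w}\kappa(G)$, we have $d+w\leq n$. If $\min\{d,w\}<n/4$, then
\begin{equation}\label{unbalanced}
\log|\Quad(V,W)|\leq\tfrac9{128}n^3+O(n^2),
\end{equation}
and $9/128<2/27$. Otherwise, apply Lemma~\ref{lem orbits} to $\GL(V_0)\times\GL(W_0)$, which has index $2^{O(n)}$. This group acts on $E_{r,s}$, so quadratic maps in the same orbit give isomorphic twists.
\end{proof}

\begin{lem}\label{lem list}
Give $G$ its canonical frame. Then $G$ is a twist of some $E_{r,s}$, where
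\begin{enumerate}[(a)]
\item $E=1$, if $\kappa(G)=1$;
\item $E\in\{D_6,D_{10}\}$, if $G$ is non-nilpotent and $\kappa(G)<6$;
\item $E\in\{A_5,S_5,\SL_2(5),\Sigma\}$, if $G$ is insolvable and $\kappa(G)<120$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\kappa(G)$ is a power of $2$, then $G$ is a $2$-group. So $N/W$ is trivial in (a), is $C_3$ or $C_5$ in (b), and is $A_5$ in (c). The elementary abelian group $V$ induces a group of order at most $2$ of outer automorphisms of $N/W$. It follows that $G/W=\overline E\times V_0$, where $V_0$ is elementary abelian and $\overline E$ is one of $N/W$, $D_6$, $D_{10}$, $S_5$.

The preimage $S$ of $V_0$ has $[S,G]\leq W$, and hence $[S,G^2]=1$. As in the proof of Lemma~\ref{lem untwist}, some twist of $G$ is $E_1\times V_0$ with $E_1/W=\overline E$. We have $N=KW$, where $K=O^2(N)$ is one of $1,C_3,C_5,A_5,\SL_2(5)$. If $E_1=N$, take $E=K$. Otherwise, let $\tau\in E_1$ lift a reflection or a transposition. A further twist with $\beta(\bar\tau,\bar\tau)=\tau^2$ makes $\tau$ an involution, and we take $E=K\rtimes\langle\tau\rangle$. The cases $E=C_3$ and $E=C_5$ give only nilpotent groups.
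\end{proof}

For each $E$ in Lemma~\ref{lem list}, both $V_E$ and $W_E$ have dimension at most one. Let $\Gamma_E$ be the stabilizer of $V_0$ and $W_E$ in $\GL(V)\times\GL(W)$. Its index is
\begin{equation}\label{index}
(2^d-1)^{\dim V_E}\,(2^w-1)^{\dim W_E}.
\end{equation}
It acts on $E_{r,s}$ by frame-preserving automorphisms: the pair $(a,b)$ acts as $a$ on $V_0$, as $b$ on $W$, and sends $g\in E$ to $g\cdot(a\bar g-\bar g)\in E\times V_0$. This action is trivial on $K$.

\begin{lem}\label{lem generic}
Let $E\in\{1,D_6,D_{10},\Sigma\}$. A generic twist of $E_{r,s}$ is rigid, and its frame is the canonical one. Two generic twists of $E_{r,s}$ are isomorphic exactly when their quadratic maps lie in the same $\Gamma_E$-orbit.
\end{lem}
\begin{proof}
Let $G$ be a generic twist, and put $P=\langle\tau\rangle V_0W$, where $\tau=1$ if $E=1$. Then $P$ is a subgroup of $G$ that maps onto $V$, and $g\circ g=q(\bar g)$ for $g\in P$. The values of $q$ span $W$, for otherwise a transvection of $W$ would fix $q$. So $G^2=KW=N$. As $N/W$ has no central involution, we also have $W(G)=W$.

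An isomorphism between two generic twists thus induces a pair $(a,b)$. It lies in $\Gamma_E$, because $K=O^2(G)$, the image of $C_G(K)$ in $V$ is $V_0$, and $W_E=K\cap W$. If $E\neq\Sigma$, then $P$ is a Sylow $2$-subgroup of $G$. If $E=\Sigma$, let $A\leq K$ be a Sylow $3$-subgroup centralized by $\tau$. Then $C_G(A)=A\times P$. In either case $P$ is determined up to conjugacy. Inner automorphisms act trivially on $V$ and $W$, so we may assume that the isomorphism preserves $P$. Then $(a,b)$ carries one quadratic map to the other.

Applied to automorphisms, this gives rigidity. The converse follows from Lemma~\ref{lem twist}(b) and the action of $\Gamma_E$ on $E_{r,s}$.
\end{proof}

\subsection{The normalizer of the holomorph}

\begin{prop}\label{prop T}
Let $G$ be a generic twist of $E_{r,s}$, where $E\in\{1,D_6,D_{10},\Sigma\}$. Then
\[ T(G)\simeq\begin{cases}\Alt(V,W)\rtimes\Gamma_E&\mbox{if }E=1,\\ C_2\times(\Alt(V,W)\rtimes\Gamma_E)&\mbox{otherwise.}\end{cases}\]
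\end{prop}
\begin{proof}
Put $G_0=E_{r,s}$ and $\fH=\Hol_1(G_0)$. Then $\Hol(G)=\fH$ by Lemmas~\ref{lem twist} and~\ref{lem generic}. In this proof, products and the maps $\lambda,\rho$ refer to $G_0$.

By Lemma~\ref{lem twist}(c), the group $\Gamma_E$ and the $\pi_h$ give a subgroup $\Alt(V,W)\rtimes\Gamma_E$ of $T(G)$. The inversion $\iota$ of $G_0$ normalizes $\fH$ and commutes with $\Gamma_E$ and the $\pi_h$. It swaps $\lambda(K)$ and $\rho(K)$, whereas $\fH$, $\Gamma_E$, and the $\pi_h$ normalize each of them. These two groups are distinct if $E\neq1$, and $\iota$ is the identity if $E=1$. So it suffices to show that every $\pi\in\NHol(G)$ with $\pi(1)=1$ lies in the group generated by $\fH$, $\iota$, $\Gamma_E$, and the $\pi_h$.

\emph{The action on $K$.} Restriction maps $\Aut_1(G_0)$ onto $\Aut(K)$, and its kernel is the group of cocycles $Z^1(V,Z(N))$. This kernel is $\Hom(V,W)$, with an extra factor of order $|K|$ when $E$ is dihedral. By comparing orders, we see that the normal subgroup $\lambda(K)\rho(K)$ has index a power of $2$ in $\fH$. So it equals $O^2(\fH)$.

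If $E=\Sigma$, then $\lambda(K)$ and $\rho(K)$ are its two components. If $E$ is dihedral, then $\lambda(\tau)$ inverts $\lambda(K)$ and centralizes $\rho(K)$, so these are the only normal subgroups of $\fH$ of order $|K|$. Thus $\pi$ permutes them. After composing with $\iota$ if necessary, we may assume that $\pi$ normalizes both. Then $\pi$ restricts to an automorphism of $K$. After composing with an element of $\Aut_1(G_0)$, we may assume that this automorphism is trivial. Now $\pi$ centralizes $\lambda(K)\rho(K)$.

\emph{The action on $V$ and $W$.} The center of $\fH$ consists of the $\lambda(z)$ such that $z\in Z(G_0)=V_0W$ is fixed by $\Aut_1(G_0)$. It is therefore $\lambda(W)$. So $\pi$ induces some $b\in\GL(W)$, which fixes $W_E$. As $\pi$ normalizes $\lambda(N)$, it also permutes the cosets of $N$. The group $\fH$ acts on $V$ as the group of translations, so $\pi$ induces some $a\in\GL(V)$.

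An element $\lambda(g)\theta$ of $\fH$ centralizes $\lambda(K)\rho(K)$ exactly when both $\theta$ and $g$ centralize $K$. These elements induce the translations by $V_0$, so $aV_0=V_0$. Hence $(a,b)\in\Gamma_E$, and we may assume that $(a,b)=1$.

\emph{The remaining maps.} Now $\pi$ fixes each coset of $N$ and centralizes $\lambda(N)\rho(N)$. This forces $\pi(y)=y\,h(\bar y)$ for some $h:V\to Z(N)$ with $h(0)=1$. For $g\in G_0$, the element
\[ \rho(h(\bar g))\,\pi^{-1}\lambda(g)^{-1}\pi\lambda(g):\ y\longmapsto y\,h(\bar g+\bar y)h(\bar y)^{-1}h(\bar g)^{-1}\]
of $\fH$ fixes the identity, so it is an automorphism. Thus $v\mapsto h(u+v)h(v)^{-1}h(u)^{-1}$ is a cocycle for each $u\in V$. If $E$ is not dihedral, then $Z(N)=W$, and this says that $h$ is quadratic, as required.

If $E$ is dihedral, then $Z(N)=W\times K$, and the $W$-component of $h$ is again quadratic. Cocycles with values in $K$ are trivial on $V_0$. So the $K$-component satisfies $h_K(u+v)=h_K(u)h_K(v)$ for $v\in V_0$. It is therefore trivial on $V_0$ and constant on the other coset. Hence $y\mapsto y\,h_K(\bar y)$ lies in $\Aut_1(G_0)$, which finishes the proof.
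\end{proof}

\subsection{Proof of Theorem~\ref{thm exact}}
Put $k=1,3,60$ in the cases (a), (b), (c), respectively, so that $n=\lfloor\log(x/k)\rfloor$. We have
\[ \psi(n)-\psi(n-1)=\tfrac29n^2+O(n).\]
By Lemma~\ref{lem orbits}(b), any family of at most $2^{\psi(n-1)+O(n)}$ groups is therefore negligible in comparison with $\sum_{I(n)}f_{d,w}$. By Proposition~\ref{prop sharp}, this applies to the groups with $\kappa(G)\geq2k$. The other members of the class are the twists in Lemma~\ref{lem list}. They have $\kappa(G)\geq k$, so $d+w\leq n$. By (\ref{unbalanced}) and Lemma~\ref{lem orbits}, we may assume that $d,w\geq n/4$ and $d+w=n$. A twist of such a type has order at most $x$, except when $E=D_{10}$ and $x<5\cdot2^n$.

For given $E,d,w$, the number of twists up to isomorphism is at most the number of $\Gamma_E$-orbits on $\Quad(V,W)$. By Lemma~\ref{lem orbits}(a), this is asymptotic to $f_{d,w}$ times the index (\ref{index}). For $E\in\{1,D_6,D_{10},\Sigma\}$, almost all orbits give generic twists, and by Lemma~\ref{lem generic} these are pairwise non-isomorphic. A generic twist determines $E$ and $(d,w)$, because its frame is canonical.

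The index (\ref{index}) is $1$ in (a), and is asymptotic to $2^d$ in (b). In (c), it is asymptotic to $2^n$ for $E=\Sigma$, and is $o(2^n)$ for $E=A_5,S_5,\SL_2(5)$. Summing by means of Lemma~\ref{lem orbits}(b) gives the three counts and the three typical structures. The typical groups in (a) have order $2^n$, so $f(2^n)\sim\sum_{I(n)}f_{d,w}$. The formulas for $T(G)$ are those of Proposition~\ref{prop T}.\qed

\subsection{Further questions}
By Lemma~\ref{lem twist}(a), the holomorph of a rigid twist does not depend on $\beta$. So for each $x$, at most two permutation groups serve as the holomorphs of almost all insolvable groups of order at most $x$. For the non-nilpotent groups, at most four are needed. This explains why $T(G)$ is usually large: the holomorph has forgotten $\beta$, and so it is normalized by the changes of basis of $V_0$ and $W_0$.

By Theorem~\ref{thm large}, almost all members of a large class have a central involution. Hence two natural classes are not large, and our results do not cover them.

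\begin{question}
What is $T(G)$ for almost all centerless groups $G$, and for almost all groups $G$ of odd order?
\end{question}

The same theorem shows that, for every $C$ and all large $x$, at most $M_C(x)$ groups $G$ of order at most $x$ have $T(G)$ solvable.

\begin{question}
Is the number of such groups at most $2^{cm^3}$ for some $c<2/27$ and all large $x$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BNV}
S. R. Blackburn, P. M. Neumann, and G. Venkataraman, \emph{Enumeration of finite groups}. Cambridge Tracts in Mathematics, 173. Cambridge University Press, Cambridge, 2007.

\bibitem{Caranti}
A. Caranti, \emph{Multiple holomorphs of finite $p$-groups of class two}, J. Algebra 516 (2018), 352--372.

\bibitem{CDV}
A. Caranti and F. Dalla Volta, \emph{Groups that have the same holomorph as a finite perfect group}, J. Algebra 507 (2018), 81--102.

\bibitem{CT}
A. Caranti and C. Tsang, \emph{Finite $p$-groups of class two with a large multiple holomorph}, J. Algebra 617 (2023), 476--499.

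\bibitem{HM}
G. T. Helleloid and U. Martin, \emph{The automorphism group of a finite $p$-group is almost always a $p$-group}, J. Algebra 312 (2007), 294--329.

\bibitem{Higman}
G. Higman, \emph{Enumerating $p$-groups. I: Inequalities}, Proc. London Math. Soc. (3) 10 (1960), 24--30.

\bibitem{Isaacs}
I. M. Isaacs, \emph{Derived subgroups and centers of capable groups}, Proc. Amer. Math. Soc. 129 (2001), 2853--2859.

\bibitem{Kohl}
T. Kohl, \emph{Multiple holomorphs of dihedral and quaternionic groups}, Comm. Algebra 43 (2015), 4290--4304.

\bibitem{LQ}
Y. Li and Y. Qiao, \emph{From almost tight $p$-group enumeration to $2$-group domination among finite groups}, preprint (2026), arXiv:2610.14509.

\bibitem{Miller}
G. A. Miller, \emph{On the multiple holomorphs of a group}, Math. Ann. 66 (1908), 133--142.

\bibitem{Pyber}
L. Pyber, \emph{Enumerating finite groups of given order}, Ann. of Math. (2) 137 (1993), 203--220.

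\bibitem{Sims}
C. C. Sims, \emph{Enumerating $p$-groups}, Proc. London Math. Soc. (3) 15 (1965), 151--166.

\bibitem{SX}
N. Su and B. Xia, \emph{Almost all finite groups are $2$-groups of class two}, preprint (2026), arXiv:2610.11092.

\bibitem{flags}
\emph{Supplement flags and isomorphisms of non-solvable groups}, preprint (2026), arXiv:2612.17827.

\bibitem{Tsang}
C. Tsang, \emph{On the multiple holomorph of groups of squarefree or odd prime power order}, J. Algebra 544 (2020), 1--28; arXiv:1906.08513.

\bibitem{Tsang2}
C. Tsang, \emph{The multiple holomorph of a semidirect product of groups having coprime exponents}, Arch. Math. (Basel) 115 (2020), 13--21.

\end{thebibliography}
\end{document}
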